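\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\cohomology}[2]{\tilde{H}^{#1}(#2;\Rea)}

\begin{document}
\title{Spectral gaps and missing faces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_k(X)$ be the least eigenvalue of the reduced $k$-Laplacian of an $n$-vertex simplicial complex $X$. Lew proved that if the missing faces of $X$ have dimension at most $d$, then $(k-d+1)\mu_k(X)\geq (k+1)\mu_{k-1}(X)-dn$ for $k\geq d$. We derive this inequality in a few lines from the cone formula for the coboundary operator. The argument is self-contained, and streamlines a recent proof of Bartmann and Keller. We also show that the constant in Lew's cohomology vanishing theorem is optimal for all $k\geq d\geq 1$.
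\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a simplicial complex on a set $V$ of $n$ vertices. A \emph{non-face} is a subset of $V$ that does not belong to $X$, and a \emph{missing face} is an inclusion-minimal non-face. We write $h(X)$ for the largest dimension of a missing face. Thus every non-face contains a non-face with at most $h(X)+1$ vertices.

Denote by $d_k$ the coboundary operator on the real $k$-cochains of $X$, and by
\[
L_k=d_{k-1}d_{k-1}^*+d_k^*d_k
\]
the reduced $k$-Laplacian. For $0\leq k\leq \dim X$, the least eigenvalue $\mu_k(X)$ of $L_k$ is called the $k$-th \emph{spectral gap}. Using a variant of Garland's method \cite{garland}, Aharoni, Berger and Meshulam compared consecutive spectral gaps of clique complexes.

\begin{theorem}[Aharoni, Berger, Meshulam \cite{abm}]
\label{thm:abm}
If $h(X)=1$ and $1\leq k\leq\dim X$, then
\[
k\mu_k(X)\geq (k+1)\mu_{k-1}(X)-n.
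\]
\end{theorem}

The subject of this note is the extension to missing faces of any dimension.

\begin{theorem}[Lew {\cite[Theorem 1.2]{lew}}]
\label{thm:main}
If $h(X)=d\geq 1$ and $d\leq k\leq\dim X$, then
\[
(k-d+1)\mu_k(X)\geq (k+1)\mu_{k-1}(X)-dn.
\]
\end{theorem}

The condition $k\leq \dim X$ only ensures that $L_k$ has an eigenvalue. Iterating the inequality gives a vanishing criterion.

\begin{theorem}[Lew {\cite[Theorem 1.3]{lew}}]
\label{thm:vanishing}
Let $h(X)=d\geq 1$ and $k\geq d-1$. If
\[
\mu_{d-1}(X)>\left(1-\binom{k+1}{d}^{-1}\right)n,
\]
then $\cohomology{j}{X}=0$ whenever $d-1\leq j\leq k$.
\end{theorem}

The original proof of Theorem \ref{thm:main} follows \cite{abm} in localizing a cochain at each vertex. It then expands the local quadratic forms, and bounds a remainder matrix by means of a degree sum formula and a family of auxiliary complexes.

The simplest earlier proof that we know is due to Bartmann and Keller \cite{bk}. They regard $X$ as a subcomplex of the full simplex, write the quadratic form of $nI-L_k$ as a sum of squares indexed by non-faces, and show that these squares are compatible with localization. (Related complementation identities appear in \cite[Claim 4.2]{lew} and in the work of Chen, O and Wang \cite{cow}.) Their route to Theorem \ref{thm:main} passes through the known formula for the Laplacian of the full simplex and five lemmas \cite[Lemmas 2.1, 3.1, 4.3, 4.4, 4.6]{bk}. Some of these also serve to bound the largest eigenvalue, which we do not consider.

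We use the localization of \cite{abm} and the sum of squares of \cite{bk}. Our proof is therefore a simplification of that of Bartmann and Keller, and we do not claim a different method. The savings are the following.
\begin{enumerate}
\item One classical identity, the cone formula \eqref{eq:cone}, does all of the algebra. Summed over the vertices, it gives the Laplacian of the full simplex. Evaluated at a non-face, it gives the compatibility with localization, which in \cite[Lemma 4.3]{bk} is a separate computation with incidence signs.
\item The combinatorial input is a single observation: a non-face remains a non-face when we delete a vertex outside one of its missing faces (compare \cite[Section 2.3]{lew}). This takes the place of the two-sided estimate in \cite[Lemma 4.4]{bk}, its auxiliary parameters, and the minimal counterexample argument in \cite[Lemma 4.6]{bk} that relates them to $d$.
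\end{enumerate}
What remains is one chain of inequalities, and no outside result is needed beyond the variational description of the least eigenvalue.

Complexes attaining the threshold of Theorem \ref{thm:vanishing} with $\cohomology{k}{X}\neq 0$ are given in \cite{abm} for $d=1$, and in \cite{lew} for a few cases with $d=2$. We add an example, which we have not seen elsewhere, that comes within an additive constant of the threshold in all cases.

\begin{proposition}
\label{prop:sharp}
For all $k\geq d\geq 1$ there are complexes $X$, with $n$ arbitrarily large, such that $h(X)=d$, $\cohomology{k}{X}\neq 0$ and
\[
\mu_{d-1}(X)>\left(1-\binom{k+1}{d}^{-1}\right)n-d.
\]
\end{proposition}

In particular, the coefficient of $n$ in Theorem \ref{thm:vanishing} cannot be lowered.

Section \ref{sec:prel} recalls the definitions. Theorems \ref{thm:main} and \ref{thm:vanishing} are proved in Section \ref{sec:spectral}. Section \ref{sec:examples}, which is not needed for them, contains the proof of Proposition \ref{prop:sharp}.

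\section{Preliminaries}
\label{sec:prel}

\subsection{Simplicial cohomology}

For $k\geq -1$, let $C^k$ be the space of alternating functions $V^{k+1}\to\Rea$. These vanish on tuples with a repeated entry, and $C^{-1}=\Rea$. We fix an order on each subset of $V$, so that subsets may be used as arguments, and put
\[
\inner{\phi}{\psi}=\sum_{|\sigma|=k+1}\phi(\sigma)\psi(\sigma).
\]
The coboundary operator $\delta:C^k\to C^{k+1}$ of the full simplex is
\[
\delta\phi(v_0,\ldots,v_{k+1})=\sum_{i=0}^{k+1}(-1)^i\phi(v_0,\ldots,\hat{v}_i,\ldots,v_{k+1}).
\]
We identify the cochain space $C^k(X)$ with the subspace of $C^k$ consisting of the functions that vanish on non-faces. For $\phi\in C^k(X)$, the cochain $d_k\phi$ agrees with $\delta\phi$ on $X$ and is zero elsewhere. The reduced cohomology is $\cohomology{k}{X}=\operatorname{Ker}d_k/\operatorname{Im}d_{k-1}$.

\subsection{Higher Laplacians}

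Write $u\tau$ for the tuple $\tau$ with the vertex $u$ placed in front. For $k\geq 0$ and $\phi\in C^k$, the \emph{localization} of $\phi$ at $u$ is the element of $C^{k-1}$ given by $\phi_u(\tau)=\phi(u\tau)$. The adjoint of $\delta$ is
\[
\delta^*\phi=\sum_{u\in V}\phi_u,
\]
since for $\psi\in C^{k-1}$ both $\inner{\delta\psi}{\phi}$ and $\sum_u\inner{\psi}{\phi_u}$ are the sum of $\psi(\tau)\phi(u\tau)$ over all $k$-element sets $\tau$ and vertices $u\notin\tau$.

Let $\phi\in C^k(X)$. Since $X$ is closed under taking subsets, every $\phi_u$ lies in $C^{k-1}(X)$. Hence so does $\delta^*\phi$, which therefore equals $d_{k-1}^*\phi$. Thus
\begin{equation}
\label{eq:form}
\inner{L_k\phi}{\phi}=\norm{\delta^*\phi}^2+\sum_{\eta\in X}\delta\phi(\eta)^2.
\end{equation}
Here and below, a sum over sets runs over those of the size that the summand requires.

\section{Spectral gaps}
\label{sec:spectral}

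Let $k\geq 0$, $\phi\in C^k$, $u\in V$ and $\tau\in V^{k+1}$. Separating the first term in the definition of $\delta\phi(u\tau)$ gives the \emph{cone formula}
\begin{equation}
\label{eq:cone}
\delta\phi(u\tau)+\delta(\phi_u)(\tau)=\phi(\tau).
\end{equation}
Summing it over $u$ gives $\delta^*\delta\phi+\delta\delta^*\phi=n\phi$, so $n\norm{\phi}^2=\norm{\delta^*\phi}^2+\norm{\delta\phi}^2$. Subtracting \eqref{eq:form}, we obtain the identity of \cite[Lemma 2.1]{bk}:
\begin{equation}
\label{eq:nonfaces}
n\norm{\phi}^2-\inner{L_k\phi}{\phi}=\sum_{\eta\notin X}\delta\phi(\eta)^2\qquad\text{for }\phi\in C^k(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a unit eigenvector $\phi$ of $L_k$ for the eigenvalue $\mu_k(X)$.

A non-face $\eta$ of size $k+2$ contains a missing face of size at most $d+1$. Deleting any vertex outside this missing face leaves a non-face. So there are at least $k-d+1$ ways to write $\eta=\{u\}\cup\tau$ with $u\notin\tau$ and $\tau\notin X$. Therefore
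\begin{align*}
(k-d+1)\bigl(n-\mu_k(X)\bigr)
&=(k-d+1)\sum_{\eta\notin X}\delta\phi(\eta)^2
&&\text{by \eqref{eq:nonfaces}}\\
&\leq\sum_{u\in V}\sum_{\tau\notin X}\delta\phi(u\tau)^2
&&\text{by the count above}\\
&=\sum_{u\in V}\sum_{\tau\notin X}\delta(\phi_u)(\tau)^2
&&\text{by \eqref{eq:cone}, as $\phi(\tau)=0$}\\
&\leq\bigl(n-\mu_{k-1}(X)\bigr)\sum_{u\in V}\norm{\phi_u}^2
&&\text{by \eqref{eq:nonfaces} for $\phi_u$}\\
&=(k+1)\bigl(n-\mu_{k-1}(X)\bigr).
\end{align*}
The last step holds because each $\phi(\sigma)^2$ is counted once for every vertex of $\sigma$. Rearranging gives the theorem.
\end{proof}

\begin{remark}
The number $d$ entered only through the count. If $k\geq 1$ and every non-face of size $k+2$ contains at most $\beta+1$ faces of $X$ of size $k+1$, then the same lines prove the inequality with $\beta$ in place of $d$. This is the refinement of Theorem \ref{thm:main} given in \cite[Theorem 4.1]{bk}.
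\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $d-1\leq j\leq k$. We may assume $j\leq\dim X$, as otherwise $C^j(X)=0$. Multiplying the factors $\frac{i+1}{i-d+1}$ from the last proof for $d\leq i\leq j$, we get
\[
n-\mu_j(X)\leq\binom{j+1}{d}\bigl(n-\mu_{d-1}(X)\bigr)<\binom{j+1}{d}\binom{k+1}{d}^{-1}n\leq n.
\]
So $L_j$ has trivial kernel. As observed by Eckmann \cite{eckmann}, a cocycle orthogonal to all coboundaries lies in this kernel. Hence $\cohomology{j}{X}=0$.
\end{proof}

\section{Nearly extremal examples}
\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix $t\geq k+1$ and a set $\sigma$ of size $k+1$. For each $d$-element subset $S$ of $\sigma$ take a set $V_S$ of $t$ new vertices, and let $V$ be the disjoint union of $\sigma$ and all the $V_S$. Then $n=t\binom{k+1}{d}+k+1$. Let $X$ be the complex whose missing faces are the sets $\{v\}\cup S$ with $v\in V_S$. Clearly $h(X)=d$.

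We first compute the spectral gap. The non-faces of size $d+1$ are exactly the missing faces. By \eqref{eq:nonfaces}, $nI-L_{d-1}=B^TB$, where $B$ is the matrix of the map
\[
\phi\mapsto\bigl(\delta\phi(vS)\bigr)_{S,\,v\in V_S}.
\]
The row of $vS$ has $d+1$ nonzero entries, all equal to $\pm1$, and its entry in column $S$ is $1$. Two distinct missing faces $\{v\}\cup S$ and $\{v'\}\cup S'$ intersect in $S\cap S'$, which has size $d$ only if $S=S'$. So $BB^T$ is block diagonal, with $t\times t$ blocks $dI+J$, where $J$ is the all-ones matrix. Its largest eigenvalue is $t+d$. Since $t<\binom{k+1}{d}^{-1}n$, we obtain
\[
\mu_{d-1}(X)=n-t-d>\left(1-\binom{k+1}{d}^{-1}\right)n-d.
\]

Next we find a homology class. For each $u\in\sigma$ choose a $d$-element set $S(u)\subset\sigma$ containing $u$, and a vertex $u'\in V_{S(u)}$. Since $t\geq k+1$, the vertices $u'$ can be chosen distinct. Let $Z$ be the join of the $k+1$ zero-dimensional spheres $\{u,u'\}$. It is a $k$-dimensional sphere having $\sigma$ as a facet. A missing face of $X$ inside the vertex set of $Z$ has the form $\{u'\}\cup S(u)$, so it contains both $u$ and $u'$ and is not a face of $Z$. Thus $Z\subset X$.

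The fundamental cycle of $Z$ has a nonzero coefficient at $\sigma$. But $\sigma$ is a maximal face of $X$, because every other vertex belongs to some $V_S$. So every boundary in $X$ has coefficient zero at $\sigma$. It follows that $\tilde{H}_k(X;\Rea)\neq 0$, and by duality $\cohomology{k}{X}\neq 0$.
\end{proof}

\end{document}
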